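\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\calS}{\mathcal{S}}
\let\leq\leqslant
\let\geq\geqslant

\title{Burling graphs, stacks, and orthogonal tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burling graphs are triangle free and have unbounded chromatic number.
Felsner, Joret, Micek, Trotter, and Wiechert proved that each of them has a tree-decomposition and a path-decomposition such that a bag of one and a bag of the other never share more than two vertices.
This answered a question of Dujmovi\'c, Joret, Morin, Norin, and Wood.
We give a short proof of their theorem with no case analysis.
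A Burling graph can be grown by repeating a single operation on stacks of vertices, and both decompositions can be read off from the list of operations.
Each bag of the tree-decomposition is a stack plus at most one vertex, while each bag of the path-decomposition contains at most one vertex of any stack.
\end{abstract}

\section{Burling graphs and stacks}

The \emph{Burling graph} $G_k$ comes with a family $\calS(G_k)$ of vertex sets, which we call \emph{special}.
We use the definition and notation of~\cite{FJMTW}.
The graph $G_1$ has one vertex, and $V(G_1)$ is its only special set.
For $k\geq 2$, take disjoint copies of $G_{k-1}$, each with its special sets: one copy $H$, and one copy $H_S$ for every $S\in\calS(H)$.
To obtain $G_k$, add a vertex $v_{S,X}$ with neighborhood $X$ for every $S\in\calS(H)$ and $X\in\calS(H_S)$.
The special sets of $G_k$ are the sets $S\cup X$ and $S\cup\{v_{S,X}\}$, over all such pairs $S,X$.

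For completeness, we recall Burling's theorem with its standard proof, as given in~\cite{FJMTW,segment}.

\begin{theorem}[\cite{Bur65}]\label{thm:burling}
The graph $G_k$ has no triangle, and $\chi(G_k)\geq k$.
\end{theorem}

\begin{proof}
No edge of $G_k$ leaves $H$, so special sets are stable by induction.
Hence no vertex $v_{S,X}$ lies in a triangle, and by induction no other vertex does.

We claim that in every proper coloring of $G_k$, some special set receives at least $k$ colors.
This is clear for $k=1$.
For $k\geq2$, induction gives a set $S\in\calS(H)$ and then a set $X\in\calS(H_S)$, each receiving at least $k-1$ colors.
If $X$ has a color missing from $S$, take $S\cup X$.
Otherwise $S$ has all the colors of $X$, and $v_{S,X}$ has none of them, so take $S\cup\{v_{S,X}\}$.
\end{proof}

Burling~\cite{Bur65} found these graphs as intersection graphs of boxes in $\mathbb{R}^3$, and Pawlik et al.~\cite{segment} rediscovered them as intersection graphs of segments in the plane.
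Two later descriptions are close to the one we need.
Krawczyk, Pawlik, and Walczak~\cite{KPW} (see also~\cite{KW}) view the construction as a branching strategy in an on-line coloring game, where intervals are presented one at a time.
Pournajafi and Trotignon~\cite{PT} derive $G_k$ from a rooted tree, called a Burling tree, whose root-to-leaf paths are the special sets.
The process below is a stripped-down form of these ideas, and Lemma~\ref{lem:moves} is our counterpart of the tree representation in~\cite{PT}.
We use no result from these papers.

The process maintains a graph and a collection of sequences of vertices, called \emph{stacks}.
We write concatenation as juxtaposition, and treat a sequence as a set when convenient.
At the start there are no vertices, and the only stack is the empty sequence.
A \emph{move} is the following operation.

\begin{quote}
Choose a stack and cut it into two parts, writing it as $AX$; either part may be empty.
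Add a new vertex $v$ with neighborhood $X$, and add $Av$ to the collection of stacks.
\end{quote}

\noindent
Thus $v$ is adjacent to the vertices that were popped before it was pushed.
Stacks are never discarded, so $AX$ remains available for later moves.

\begin{lemma}\label{lem:moves}
For every $k\geq1$, the graph $G_k$ can be built by a sequence of moves.
\end{lemma}

\begin{proof}
List the vertices of each special set in order of creation.
We show by induction on $k$ that, at any stage of the process and for any stack $A$, further moves can add a copy of $G_k$, with no edges to the older vertices, so that $AS$ is a stack for every special set $S$ of the copy.
The lemma follows by applying this to the empty stack at the start.

For $k=1$, make one move on $A$ with empty second part.
For $k\geq2$, apply induction to $A$ to obtain $H$.
Then, for each $S\in\calS(H)$, apply induction to $AS$ to obtain $H_S$.
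Now $ASX$ is a stack for each $X\in\calS(H_S)$, and cutting it between $AS$ and $X$ creates the vertex $v_{S,X}$ and the stack $ASv_{S,X}$.
This builds $G_k$, and the required stacks are the sequences $ASX$ and $ASv_{S,X}$.
\end{proof}

\section{Application to orthogonal decompositions}

Let $G$ be a graph and $T$ a tree.
A family $\{B_t\}_{t\in V(T)}$ of subsets of $V(G)$, called \emph{bags}, is a \emph{tree-decomposition} of $G$ if the ends of every edge lie together in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree of $T$.
When $T$ is a path, it is a \emph{path-decomposition}.

Suppose that $G$ has two decompositions such that every bag of one shares at most $q$ vertices with every bag of the other.
If both are path-decompositions, then $\chi(G)$ is bounded in terms of $q$, by the theorem of Asplund and Gr\"unbaum~\cite{AG60} on coloring rectangles.
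Dujmovi\'c, Joret, Morin, Norin, and Wood~\cite{DJMNW} asked whether such a bound exists for two tree-decompositions.
Felsner, Joret, Micek, Trotter, and Wiechert~\cite{FJMTW} showed that it does not, by combining Theorem~\ref{thm:burling} with Theorem~\ref{thm:main} below.

Chaniotis, Miraftab, and Spirkl~\cite{CMS} observed that, as a consequence, every Burling graph is the intersection of a chordal graph and an interval graph.
Chaniotis, Koerts, and Spirkl~\cite{CKS} refined this to a strongly chordal graph and a trivially perfect graph, which gives another route to Theorem~\ref{thm:main}.
More recently, Davies and Petyt~\cite{DP} constructed different intersections of chordal and interval graphs, with arbitrarily large girth and chromatic number.

The proof in~\cite{FJMTW} constructs both decompositions in one induction on $k$.
It maintains three invariants and checks five kinds of tree bags against two kinds of path bags.
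We keep the idea behind one of those invariants, namely that a path bag should meet a special set at most once, and apply it to all stacks.
Since all vertices now arise in the same way, each decomposition has a single formula for its bags, and the bound is just $1+1$.
No facts about chordal graphs or Burling trees are needed.

\begin{theorem}[\cite{FJMTW}]\label{thm:main}
Let $k\geq1$.
There are a tree-decomposition $\{B_t\}_{t\in V(T)}$ and a path-decomposition $\{C_p\}_{p\in V(P)}$ of $G_k$ with $|B_t\cap C_p|\leq2$ for all $t$ and $p$.
\end{theorem}

\begin{proof}
Build $G_k$ by moves, and name its vertices $1,\dots,n$ in order of creation.
Let $A_vX_v$ be the stack that is cut to create $v$.
Let $a_v$ be the last entry of $A_v$, with $a_v:=0$ if $A_v$ is empty.
A move appends the newest vertex to a prefix of an older stack, so by induction on the number of moves,
\begin{equation}\tag{$*$}\label{eq:stack}
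\text{every stack $v_1\dots v_m$ is increasing, and $a_{v_i}=v_{i-1}$ for $2\leq i\leq m$.}
\end{equation}
Put $B_0:=\emptyset$, and for $t,p\in\{1,\dots,n\}$ put
\[
B_t:=A_t\cup X_t\cup\{t\}
\qquad\text{and}\qquad
C_p:=\{v : a_v<p\leq v\}.
\]

We grow the tree $T$ along with the graph, starting from the node $0$.
When $v$ is created, the stack $A_vX_v$ is contained in a bag $B_t$ with $t<v$, because it is either empty or the stack $A_tt$ made by an earlier move.
Attach the node $v$ to $t$ as a leaf.
Its bag $B_v$ covers all the new edges, and it consists of the new vertex together with part of $B_t$.
Hence we have a tree-decomposition after every move.

Let $P$ be the path $1,\dots,n$.
A vertex $v$ lies in $C_p$ exactly when $p$ is in the interval $(a_v,v]$, which contains $v$.
Every edge has the form $xv$ with $x\in X_v$.
Then $a_v<x<v$ by~\eqref{eq:stack}, so $x$ and $v$ both lie in $C_x$.
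Hence the sets $C_p$ form a path-decomposition.

Finally, by~\eqref{eq:stack}, the entries of a stack $v_1\dots v_m$ have the pairwise disjoint intervals
\[
(a_{v_1},v_1],\ (v_1,v_2],\ \dots,\ (v_{m-1},v_m].
\]
So $C_p$ contains at most one vertex of any stack.
As $B_t$ is a stack plus at most one vertex, we get $|B_t\cap C_p|\leq2$.
\end{proof}

The proof also identifies the intersections of size two.
Both $A_tX_t$ and $A_tt$ are stacks, so two distinct vertices of $B_t\cap C_p$ must be $t$ and a vertex of $X_t$.
Therefore two vertices of $G_k$ are adjacent if and only if they share a bag in each of the two decompositions.
This is the representation of $G_k$ as the intersection of a chordal graph and an interval graph noted in~\cite{CMS}.

We end by recalling the problem posed in~\cite{FJMTW}.
There, a tree-decomposition is called \emph{spaghetti} if its tree can be rooted so that, for each vertex, the nodes whose bags contain it form a path directed away from the root.

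\begin{conjecture}[\cite{FJMTW}]
If $G$ has a spaghetti tree-decomposition and a path-decomposition such that every bag of one shares at most $q$ vertices with every bag of the other, then $\chi(G)$ is bounded by a function of $q$.
\end{conjecture}

Our argument does not decide this conjecture.
In the proof of Lemma~\ref{lem:moves} the same stack is used by many moves, and this reuse makes the subtrees of its vertices branch.

\end{document}
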